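\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\af}{\mathfrak{a}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fl}{Fl}

\begin{document}
\title[Prescribed conjugacy classes and spectral curve]{On matrices in
prescribed conjugacy classes with no common invariant subspace and prescribed spectral curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Mathematics Subject Classification (2020): Primary 15A24, 16G20; Secondary 14H70, 14J26.}

\begin{abstract}
Crawley-Boevey determined when $k$ conjugacy classes contain matrices $A_i$ with sum zero and
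no common invariant subspace. We show that, whenever they do, one can also prescribe the
characteristic polynomial of $\sum A_i/(z-z_i)$, subject only to explicit linear conditions.
The polynomial may be reducible or have repeated factors.
More generally, we decide when there is an irreducible matrix polynomial of degree at most $m$
with given conjugacy classes at $k$ points and given characteristic polynomial,
provided that $k\le m+2$ or the polynomial is squarefree.
The criterion is that a certain curve on a rational surface be numerically 2-connected.
\end{abstract}
\maketitle

\section{Introduction}
The additive Deligne-Simpson problem is about the equation
\begin{equation}
\label{e:sum}
A_1+A_2+\dots+A_k=0
\end{equation}
in $n\times n$ matrices over an algebraically closed field $K$, which for us may have any characteristic.
One fixes the conjugacy classes of the $A_i$, and looks for a solution which is
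\emph{irreducible}, that is, which leaves invariant no subspace other than $0$ and $K^n$.
After work of Kostov (see \cite{Kostov}), the problem was solved by Crawley-Boevey \cite{CB}
in terms of a root system. His theorem has since been extended to unramified irregular
singularities \cite{Hiroe}, and its multiplicative analogue has been proved \cite{CBS,CBHu,Shu}.

In all of these results only local data are prescribed, but a solution has global spectral invariants too.
Fix distinct $z_1,\dots,z_k\in K$, let $c_i=\prod_{\ell\ne i}(z_i-z_\ell)$, and put
\begin{equation}
\label{e:lagrange}
A(z)=\sum_{i=1}^k A_i\prod_{\ell\neq i}(z-z_\ell).
\end{equation}
Then $A(z_i)=c_iA_i$, and (\ref{e:sum}) says that $A(z)$ has degree at most $k-2$.
Given $m\ge0$ and conjugacy classes $C_1,\dots,C_k$, we therefore consider matrix polynomials with
\begin{equation}
\label{e:problem}
\deg A(z)\le m,\qquad A(z_i)\in C_i\quad(1\le i\le k).
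\end{equation}
We call these \emph{solutions}, and we call a solution irreducible if its coefficients have
no common invariant subspace other than $0$ and $K^n$.
For $k=m+2$ this is equation (\ref{e:sum}) for the classes $c_i^{-1}C_i$, which are arbitrary.
For larger $k$ it is the system $\sum_i z_i^sA_i=0$ ($0\le s\le k-m-2$).
The \emph{characteristic polynomial} of a solution is
\[
P(z,y)=\det(y1-A(z)),
\]
and its zero scheme is the spectral curve.
The question we study is which $P$ arise from irreducible solutions.

We encode the classes as in \cite{CB}. Take $\xi_{i,1},\dots,\xi_{i,d_i}\in K$, with $d_i\ge2$, such that
the polynomial $\prod_j(y-\xi_{i,j})$ annihilates $C_i$, and order them so that equal ones are consecutive. Let
\[
I=\{0\}\cup\{[i,j]\mid 1\le i\le k,\ 1\le j<d_i\},
\]
and let $\alpha\in\N^I$ have $\alpha_0=n$, and $\alpha_{[i,j]}$ equal to the rank of
$\prod_{\ell\le j}(A-\xi_{i,\ell}1)$ for $A\in C_i$.
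For $\beta,\gamma\in\Z^I$ and $1\le j\le d_i$ we define
\[
\mu_{i,j}(\beta)=\beta_{[i,j-1]}-\beta_{[i,j]},\qquad
(\beta,\gamma)=\sum_{i,j}\mu_{i,j}(\beta)\mu_{i,j}(\gamma)-m\beta_0\gamma_0,
\]
where $\beta_{[i,0]}=\beta_0$ and $\beta_{[i,d_i]}=0$.
Let $J(i,j)=\{\ell\le j\mid \xi_{i,\ell}=\xi_{i,j}\}$, and let $t_{i,j}$ be its cardinality.
Thus $\mu_{i,j}(\alpha)$ is the number of Jordan blocks for $C_i$ with eigenvalue $\xi_{i,j}$
and size at least $t_{i,j}$.

For a nonzero polynomial $P(z,y)$, let $v_{i,j}(P)$ be the least value of $t_{i,j}u+w$ over the monomials
$(z-z_i)^u(y-\xi_{i,j})^w$ occurring in its expansion at $(z_i,\xi_{i,j})$.
For $\beta\in\N^I$, let $B(\beta)$ be the set of polynomials
\begin{equation}
\label{e:shape}
P=y^{\beta_0}+f_1(z)y^{\beta_0-1}+\dots+f_{\beta_0}(z),\qquad \deg f_s\le ms,
\end{equation}
which satisfy
\begin{equation}
\label{e:local}
v_{i,j}(P)\ge\sum_{\ell\in J(i,j)}\mu_{i,\ell}(\beta)\qquad(1\le i\le k,\ 1\le j\le d_i).
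\end{equation}
These are linear equations in the coefficients, so $B(\beta)$ is an affine space, possibly empty.

Suppose first that $k=m+2$. Then $(-,-)$ is the form given by the generalized Cartan matrix of the
star-shaped diagram with centre $0$ and arms $[i,1],\dots,[i,d_i-1]$. Define $\lambda\in K^I$ by
\[
\lambda_0=-\sum_i\xi_{i,1}/c_i,\qquad \lambda_{[i,j]}=(\xi_{i,j}-\xi_{i,j+1})/c_i .
\]
Put $p(\beta)=1-\frac12(\beta,\beta)$, and write $R^+_\lambda$ for the set of positive roots $\beta$
with $\sum_v\lambda_v\beta_v=0$. An element $\beta\in R_\lambda^+$ belongs to $\Sigma_\lambda$ if
$p(\beta)>\sum_t p(\beta^{(t)})$ whenever $\beta$ is the sum of two or more elements $\beta^{(t)}\in R^+_\lambda$.
The theorem of \cite{CB} states that an irreducible solution exists exactly when $\alpha\in\Sigma_\lambda$,
and that up to conjugacy there is then one if $p(\alpha)=0$, and infinitely many otherwise.
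We strengthen it as follows.

\begin{theorem}
\label{t:sum}
Let $k=m+2$. There is an irreducible solution with characteristic polynomial $P$ if and only if
$\alpha\in\Sigma_\lambda$ and $P\in B(\alpha)$.
If $\alpha\in\Sigma_\lambda$, then $B(\alpha)$ has dimension $p(\alpha)$, its general element is an
irreducible polynomial, and for every $P\in B(\alpha)$ the conjugacy classes of irreducible solutions with
characteristic polynomial $P$ form a variety of pure dimension $p(\alpha)$.
\end{theorem}

For example, if three nilpotent classes contain an irreducible solution of (\ref{e:sum}),
then they contain one in which every linear combination of the $A_i$ is nilpotent.
For general $k$ and $m$ the answer involves the factorizations of $P$.

\begin{theorem}
\label{t:general}
Suppose that $k\le m+2$, or that $P$ is squarefree. There is an irreducible solution of {\rm(\ref{e:problem})}
with characteristic polynomial $P$ if and only if $P\in B(\alpha)$ and
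\[
(\beta,\gamma)\le-2
\]
whenever $\alpha=\beta+\gamma$ and $P=P'P''$, with $\beta,\gamma\in\N^I$ nonzero,
$P'\in B(\beta)$ and $P''\in B(\gamma)$.
\end{theorem}

The hypothesis cannot be dropped: we give a counterexample with $k=m+3$.
For $k>m+2$ and $P$ with a repeated factor we do not have a criterion.

Spectral curves have been used for related questions before.
Matrix polynomials with a smooth spectral curve are described by Beauville \cite{Bspec}, and
Izosimov \cite{Iz} describes those with a nodal one, including which of them are irreducible.
Conjugacy classes are encoded by blowing up a ruled surface in work of Rains \cite{Rains},
Diaconescu, Donagi and Pantev \cite{DDP}, and Lee and Lee \cite{LL}, and we use the same surfaces.
Rains also determines which of the relevant linear systems have an integral member, and the assertion
about general elements in Theorem \ref{t:sum} is close to his results.
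Wen \cite{Wen} and Lee and Lee obtain sufficient conditions in the Deligne-Simpson problem by finding
an integral spectral curve, for which irreducibility of the solution is automatic.
The point of our theorems is that the curve is given in advance. It may be reducible, with arbitrary
singularities, and for $k\le m+2$ it need not be reduced.

We set up the surface in Section \ref{s:surface}, and prove Theorem \ref{t:general} for squarefree $P$ in
Section \ref{s:squarefree}. The rest of the proof, in Sections \ref{s:preproj} and \ref{s:proof},
uses the results of \cite{CBmm,CB}. The last two sections contain examples.

\section{A rational surface}
\label{s:surface}
Let $Y^\circ$ be the total space of the line bundle $\OO(m)$ on $\PP^1$, with coordinates $z$ on the base and
$y$ on the fibres. Let $\pi:Y\to\PP^1$ be the ruled surface obtained by adding a section at infinity,
and let $H$ be the zero section, so that $H^2=m$. The effective divisors on $Y$ with support in $Y^\circ$ are
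the zero divisors $\Gamma_P\in|\beta_0H|$ of the polynomials (\ref{e:shape}).

For each $i$, and for $j=1,\dots,d_i$ in turn, blow up the point over $(z_i,\xi_{i,j})$ on the strict
transform of the fibre $z=z_i$. This gives $\rho:X\to Y$. Let $E_{i,j}$ be the total transform and
$\Theta_{i,j}$ the strict transform of the corresponding exceptional curve.
The $E_{i,j}$ are orthogonal, with square $-1$.
The chart $z-z_i=z'(y-\xi_{i,j})^{t_{i,j}}$ shows that $v_{i,j}$ is the order of vanishing along $\Theta_{i,j}$.
The multiplicity of $\Theta_{i,j}$ in $E_{i,\ell}$ is $1$ for $\ell\in J(i,j)$, and $0$ otherwise. The ideal
\[
\af_{i,j}=\bigl(z-z_i,\ (y-\xi_{i,j})^{t_{i,j}}\bigr)\subset\OO_Y
\]
generates $\OO_X(-G_{i,j})$, where $G_{i,j}=\sum_{\ell\in J(i,j)}E_{i,\ell}$.

Let $X^\circ$ be the complement in $X$ of the section at infinity $H_\infty$ and the strict transforms $\Phi_i$
of the $k$ fibres. If $\Phi$ is the class of a fibre, then
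\[
K_X\sim-2H_\infty-\sum_i\Phi_i+(k-m-2)\Phi .
\]
The exceptional curves contained in $X^\circ$ are the $\Theta_{i,j}=E_{i,j}-E_{i,j+1}$ with
$\xi_{i,j}=\xi_{i,j+1}$. We call these curves, and divisors supported on them, \emph{vertical}.
The canonical bundle $\omega_X$ is trivial near the vertical curves, and on all of $X^\circ$ if $k=m+2$.
A nonzero vertical divisor $Z$ has $Z^2\le-2$.

For $P$ as in (\ref{e:shape}) we define
\[
D(P,\beta)=\rho^*\Gamma_P-\sum_{i,j}\mu_{i,j}(\beta)E_{i,j}.
\]
Clearly
\[
D(P',\beta)+D(P'',\gamma)=D(P'P'',\beta+\gamma),\qquad D(P',\beta)\cdot D(P'',\gamma)=-(\beta,\gamma).
\]
A vertical curve $\Theta_{i,j}$ is equal to $D(1,\epsilon_{[i,j]})$, where $\epsilon_v$ denotes a coordinate vector, and
\begin{equation}
\label{e:nef}
D(P,\alpha)\cdot\Theta_{i,j}=\mu_{i,j}(\alpha)-\mu_{i,j+1}(\alpha)\ge0 .
\end{equation}

\begin{lemma}
\label{l:divisors}
The effective divisors on $X$ with support in $X^\circ$ are exactly the $D(P,\beta)$ with
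$\beta\in\N^I$ and $P\in B(\beta)$.
\end{lemma}

\begin{proof}
Condition (\ref{e:local}) says that $D(P,\beta)$ is effective. This divisor has intersection number zero with
$H_\infty$ and the $\Phi_i$, and none of them is a component, so if effective it is disjoint from them.
Conversely, a non-vertical prime divisor $\Theta\subset X^\circ$ has the form
$\rho^*\Gamma_P-\sum\mu_{i,j}E_{i,j}$ with $\mu_{i,j}=\Theta\cdot E_{i,j}\ge0$. Since $\Theta\cdot\Phi_i=0$,
we have $\sum_j\mu_{i,j}=\deg_yP$ for all $i$, so $\mu_{i,j}=\mu_{i,j}(\beta)$ for some $\beta\in\N^I$.
Now take sums.
\end{proof}

An effective divisor $D$ is (numerically) \emph{2-connected} if $D'\cdot D''\ge2$ whenever $D=D'+D''$ with
$D',D''$ effective and nonzero. Thus the condition in Theorem \ref{t:general} is that $D(P,\alpha)$ be
effective and 2-connected.

A coherent sheaf $F$ of dimension at most one on $X$ or $Y$ has a \emph{cycle} $[F]$, the sum of the curves in its
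support weighted by the lengths of $F$ at their generic points, and $\chi(F(G))=\chi(F)+G\cdot[F]$ for any divisor $G$.
We say that $F$ is \emph{pure} if it has no nonzero subsheaf of finite length, and \emph{acyclic} if $H^0(F)=H^1(F)=0$.
We say that $F\ne0$ is \emph{stable} if $\chi(F)=0$ and every nonzero proper subsheaf has $\chi<0$.
Stable sheaves are pure.

We recall the spectral correspondence, cf.\ \cite{Bspec,Rains}.
Let $\LL=\pi^*\OO(-1)$. A matrix polynomial of degree at most $m$ defines a sheaf $M$ on $Y$ by
\begin{equation}
\label{e:resolution}
0\to\LL(-H)^n\xrightarrow{\,y1-A(z)\,}\LL^n\to M\to0 .
\end{equation}
It has cycle $\Gamma_P$, and $\pi_*M=\OO(-1)^n$, with $y$ acting as $A(z)$.
The acyclic sheaves on $\PP^1$ are the direct sums of copies of $\OO(-1)$. Hence every acyclic sheaf on $Y$ with
support in $Y^\circ$ arises in this way. Moreover every subsheaf of $M$ has $\chi\le0$, and those with $\chi=0$,
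being acyclic, correspond to the invariant subspaces of $K^n$. So $A(z)$ is irreducible if and only if $M$ is stable.
Finally, $M/\af_{i,j}M$ is the cokernel of $(A(z_i)-\xi_{i,j}1)^{t_{i,j}}$, so $A(z)$ is a solution if and only if
\begin{equation}
\label{e:lengths}
\dim M/\af_{i,j}M=\sum_{\ell\in J(i,j)}\mu_{i,\ell}(\alpha)\qquad\text{for all $i,j$.}
\end{equation}
The next two lemmas pass between $Y$ and $X$.

\begin{lemma}
\label{l:up}
If a solution has characteristic polynomial $P$, then $D=D(P,\alpha)$ is effective.
If the solution is irreducible, there is a stable $\OO_D$-module with cycle $D$.
\end{lemma}

\begin{proof}
Consider a point $(z_i,\xi)$ which is blown up, and let $b_1,\dots,b_n$ be the sizes of the Jordan blocks of $A(z_i)$
with eigenvalue $\xi$, padded with zeros. By the Smith normal form of $y1-A(z_i)$, there is a local basis of
$\LL(-H)^n$ for which the $s$-th column of the map in (\ref{e:resolution}) has its entries in the ideal
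$(z-z_i,(y-\xi)^{b_s})$. This ideal generates $\OO_X(-G^{(s)})$, where $G^{(s)}$ is zero or one of the $G_{i,j}$.
Over a neighbourhood of the point, the pullback of the map therefore extends to $\bigoplus_s\OO_X(G^{(s)})$.
Also $\sum_sG^{(s)}$ is the sum of the $\mu_{i,j}(\alpha)E_{i,j}$ with $\xi_{i,j}=\xi$.
Doing this at each point, we obtain a vector bundle $\VV\supseteq\rho^*\LL(-H)^n$ and an exact sequence
\[
0\to\VV\to\rho^*\LL^n\to F\to0
\]
in which the determinant of the first map has divisor $D$. Thus $D$ is effective, and $F$ is a pure
$\OO_D$-module with cycle $D$.

The bundle $\OO_X(G_{i,j})$ is pulled back from the relative canonical bundle of an intermediate blow-up of $Y$,
so $R\rho_*\OO_X(G_{i,j})=\OO_Y$. It follows that $R\rho_*F=M$, and that $F$ is acyclic.
Hence any subsheaf $F'$ has $\chi(F')\le0$.

Suppose that the solution is irreducible and $\chi(F')=0$.
Then $F'$ is acyclic, and hence so is $\rho_*F'$, which must be $M$ or $0$.
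In the first case $F'=F$, since $\rho^*M\to F$ is onto.
In the second case $F'$ has vertical support. Near the vertical curves $\VV^*\otimes\omega_X$ is generated by its sections,
so $F'\otimes\VV^*\otimes\omega_X$ is a quotient of a direct sum of copies of $F'$, and its $H^1$ vanishes.
By Serre duality $\Ext^1(F',\VV)=0$. Thus $\Hom(F',F)=0$, and so $F'=0$.
\end{proof}

\begin{lemma}
\label{l:down}
If $F$ is a stable sheaf on $X$ with cycle $D=D(P,\alpha)$, then $M=\rho_*F$ is stable, has cycle $\Gamma_P$,
and satisfies {\rm(\ref{e:lengths})}.
\end{lemma}

\begin{proof}
Let $G$ be zero or one of the $G_{i,j}$. Using a single index for the exceptional divisors, write $G=\sum_{s\in J}E_s$.
An effective vertical divisor $Z=\sum\zeta_sE_s$ has $\sum\zeta_s=0$, so
\[
\chi(\OO_Z(G))=-\tfrac12Z^2+G\cdot Z
=\sum_{s\in J}\tfrac12\zeta_s(\zeta_s-1)+\sum_{s\notin J}\tfrac12\zeta_s(\zeta_s+1)\ge0 .
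\]
It follows that $\rho_*(F(-G))$ is pure. Otherwise $F(-G)$ would have a nonzero section with vertical support,
generating a subsheaf $\OO_Z$, and the proper subsheaf $\OO_Z(G)$ of $F$ would contradict stability.

The dual $F^\vee=\mathcal{E}xt^1(F,\omega_X)$ is stable with the same cycle, so $\rho_*(F^\vee(-G))$ is pure as well.
If $L$ is a high power of an ample line bundle on $Y$, then $F^\vee(-G)\otimes\rho^*L^{-1}$ therefore has no sections,
and Serre duality gives $H^1(F(G)\otimes\rho^*L)=0$. By the Leray sequence, the finite length sheaf
$R^1\rho_*(F(G))$ is zero. Taking $G=0$, we see that $M$ is pure and $\chi(M)=0$. Its cycle is $\rho_*D=\Gamma_P$.

Now let $G=G_{i,j}$. Over the $(z,y)$-plane the two generators of $\af_{i,j}$ give an exact Koszul sequence
\[
0\to F(G)\to F\oplus F\to F(-G)\to0 .
\]
Hence $R^1\rho_*(F(-G))=0$, and $M\oplus M\to\rho_*(F(-G))$ is onto there. The natural map $\rho_*(F(-G))\to M$
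therefore has image $\af_{i,j}M$, and by purity it is injective. Thus
\[
\dim M/\af_{i,j}M=\chi(F)-\chi(F(-G))=D\cdot G,
\]
which is (\ref{e:lengths}).

Finally, let $M'$ be a nonzero subsheaf of $M$, and let $F'$ be the image of $\rho^*M'\to F$.
Locally over $Y$ it is a quotient of a free $\OO_X$-module, so $R^1\rho_*F'=0$.
As $M'$ has finite colength in $\rho_*F'$, we have $\chi(M')\le\chi(F')\le0$, with equality throughout only if
$F'=F$ and $M'=M$.
\end{proof}

\section{Proof of Theorem \ref{t:general} for squarefree polynomials}
\label{s:squarefree}
In this section $k$ and $m$ are arbitrary and $P$ is squarefree. By Lemma \ref{l:up} we may assume that
$D=D(P,\alpha)$ is effective. Write $D=\sum e_\Theta\Theta$, a sum over its prime components.
Those with $e_\Theta\ge2$, which we call \emph{multiple}, are vertical.

Given a decomposition $D=D'+D''$ into effective divisors, let $\Delta=\sum\Delta_\Theta\Theta$ be the minimum of
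$D'$ and $D''$. It is vertical. The divisors $U'=D'-\Delta$ and $U''=D''-\Delta$ have no common component, and
\begin{equation}
\label{e:split}
D'\cdot D''=U'\cdot U''+\Delta\cdot D-\Delta^2 .
\end{equation}
By (\ref{e:nef}) this is at least $2$ if $\Delta\neq0$. So in testing 2-connectedness we only need decompositions
with no common component. Let the \emph{graph} of $D$ have the components as its vertices, and
$e_\Theta e_{\Theta'}\,\Theta\cdot\Theta'$ edges between distinct vertices $\Theta,\Theta'$.
Then $D$ is 2-connected if and only if its graph is connected and has no bridge.

Suppose that there is an irreducible solution, and let $F$ be as in Lemma \ref{l:up}.
Let $D=D'+D''$, with $D',D''$ nonzero and with no common component, and let $F''$ be the largest subsheaf of $F$ supported on $D''$.
The map $F(-D'')\to F$ given by the equation of $D''$ has kernel $F''(-D'')$, as one checks at the generic points.
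Its image has cycle $D'$ and Euler characteristic $-\chi(F'')-D'\cdot D''$.
Both this image and $F''$ are nonzero proper subsheaves of $F$, so both have $\chi\le-1$. Thus $D'\cdot D''\ge2$.

The converse takes two lemmas. For nodal curves the first is the relation between stability and strongly
connected orientations in \cite[Proposition 3.6]{Alexeev}, and the second goes back to \cite[Lemma 2.1]{Bprym}.

\begin{lemma}
\label{l:stable}
If $D$ is 2-connected, there is a stable sheaf with cycle $D$.
\end{lemma}

\begin{proof}
We begin by orienting the graph of $D$. The edges incident with multiple components fall into classes of parallel edges,
each of size at least two. In each such class, orient the edges in opposite pairs, leaving at most one over.
Orient the edges left over so that their in-degree and out-degree differ by at most one at each vertex.
(Join the vertices of odd degree to a new vertex, and follow Euler circuits.)
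Contracting all these classes gives a connected graph with no bridge, and by Robbins' theorem \cite{Robbins}
such a graph has a strongly connected orientation. We use this for the remaining edges.
The whole graph is now strongly connected.

Let $b_\Theta$ be the out-degree of $\Theta$ minus its in-degree, so that $\sum b_\Theta=0$.
If $e_\Theta=1$ then $b_\Theta\equiv\Theta\cdot(D-\Theta)$ modulo $2$. If $\Theta$ is multiple, then
$|b_\Theta|\le1$, and since $\Theta^2=-2$ we have $b_\Theta\equiv e_\Theta\,\Theta\cdot D$ modulo $2$.

Let $L$ be a line bundle on $D$, and put $\sigma_\Theta=2\deg L|_\Theta-\Theta\cdot(D+K_X)$.
For a decomposition $D=D'+D''$ with $D'=\sum e'_\Theta\Theta$, the largest subsheaf of $L$ with cycle $D'$ is
$L_{D'}=L(-D'')|_{D'}$, and Riemann-Roch gives
\[
2\chi(L_{D'})=\sum\sigma_\Theta e'_\Theta-D'\cdot D''.
\]
The degrees of $L$ on the components can be chosen freely, so the $\sigma_\Theta$ can be any integers with
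$\sigma_\Theta\equiv\Theta\cdot(D-\Theta)$ modulo $2$. If $e_\Theta=1$ we take $\sigma_\Theta=b_\Theta$.
If $\Theta$ is multiple we take $\sigma_\Theta=0$ or $1$, according as $\Theta\cdot D$ is even or odd.

For each multiple $\Theta$ with $\Theta\cdot D$ odd, let $q=(e_\Theta+b_\Theta)/2$, an integer between $0$ and $e_\Theta$.
Choose a point of $\Theta$ on no other component, and local coordinates $s,u$ there with $\Theta$ given by $s=0$.
At this point replace $L$ by $(u,s^{e_\Theta-q})L$. Call the resulting subsheaf $F$.
Since $L_{D'}$ is locally $s^{e_\Theta-e'_\Theta}L$, the sheaf $F_{D'}=F\cap L_{D'}$ has colength
$\max(0,e'_\Theta-q)$ in it at this point. Therefore
\[
2\chi(F_{D'})=\sum\phi_\Theta(e'_\Theta)-D'\cdot D'',
\]
where $\phi_\Theta(x)=x-2\max(0,x-q)$ for the components just considered, and $\phi_\Theta(x)=\sigma_\Theta x$ for the others.
In every case $\phi_\Theta(0)=0$ and $\phi_\Theta(e_\Theta)=b_\Theta$. In particular $\chi(F)=0$.
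For multiple $\Theta$ we have $|\phi_\Theta(x+1)-\phi_\Theta(x)|\le\Theta\cdot D$, by (\ref{e:nef}).

It remains to show that $\chi(F_{D'})<0$ when $D'$ and $D''$ are nonzero.
Let $S$ be the set of components of $U'$, and let $b(S)=\sum_{\Theta\in S}b_\Theta$.
We have $e'_\Theta=e_\Theta-\Delta_\Theta$ for $\Theta\in S$, and $e'_\Theta=\Delta_\Theta$ otherwise.
Hence $\sum\phi_\Theta(e'_\Theta)\le b(S)+\Delta\cdot D$, and (\ref{e:split}) gives
\[
2\chi(F_{D'})\le b(S)-U'\cdot U''+\Delta^2 .
\]
Here $b(S)$ is the number of edges leaving $S$ minus the number entering it.
If $\Delta=0$ there are $U'\cdot U''$ such edges in all, and at least one enters $S$, so the right hand side is negative.

If $\Delta\ne0$ then $\Delta^2<0$, so it suffices to show that $b(S)\le U'\cdot U''$.
Consider the edges between $\Theta\in S$ and $\Theta'\notin S$. If $\Theta'$ is not a component of $U''$, then
$e_{\Theta'}=2\Delta_{\Theta'}$ is even, so these edges come in opposite pairs and contribute nothing to $b(S)$.
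If it is a component of $U''$, they contribute at most $\Theta\cdot\Theta'$: this is their number if neither vertex is multiple,
and otherwise at most one of them is unpaired. Summing over $\Theta$ and $\Theta'$ gives the inequality.
\end{proof}

\begin{lemma}
\label{l:twist}
Let $M$ be a stable sheaf on $Y$ whose cycle $\Gamma$ is reduced. There is a line bundle $L$ on $\Gamma$, of degree zero on
every component, such that $M\otimes L$ is acyclic.
\end{lemma}

\begin{proof}
Let $\Gamma$ have $s$ components. For a set $S$ of components, let $M^S$ be the largest subsheaf of $M$ supported on the others.
Let $T$ be $N$ times a divisor consisting of one smooth point of $\Gamma$ on each component, with $N$ so large that all
$H^1(M^S(T))$ vanish. Then $V=H^0(M(T))$ has dimension $Ns$.
Evaluation at a smooth point of $\Gamma$ gives an element of $V^*$, up to a scalar. The common kernel of the evaluations
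at points on the components in $S$ is $H^0(M^S(T))$, of dimension $\chi(M^S)+N(s-|S|)$.
Since $\chi(M^S)\le0$, these evaluations span a space of dimension at least $N|S|$.

Rado's theorem \cite{Rado} states that a finite family of subsets of a vector space has linearly independent representatives,
provided that any $r$ of the subsets span a space of dimension at least $r$. Applying it to $N$ copies of the set of evaluations
for each component, we find a divisor $T'$, with $N$ smooth points on each component, such that $H^0(M(T-T'))=0$.
As $\chi(M(T-T'))=0$, we can take $L=\OO_\Gamma(T-T')$.
\end{proof}

If $D$ is 2-connected, Lemmas \ref{l:stable} and \ref{l:down} give a stable sheaf $M$ with cycle $\Gamma_P$ which
satisfies (\ref{e:lengths}). These properties are not affected by the twist in Lemma \ref{l:twist}, so we may assume that
$M$ is acyclic. It then corresponds to an irreducible solution with characteristic polynomial $P$.
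This proves Theorem \ref{t:general} for squarefree $P$.

\section{Deformed preprojective algebras}
\label{s:preproj}
In this section $k=m+2$. Let $\Pi^\lambda$ be the deformed preprojective algebra \cite{CBH} of the star-shaped quiver.
A representation consists of vector spaces $V_v$ ($v\in I$) and linear maps
$a_{i,j}:V_{[i,j]}\to V_{[i,j-1]}$ and $a_{i,j}^*:V_{[i,j-1]}\to V_{[i,j]}$ with
\[
\sum_i a_{i,1}a^*_{i,1}=\lambda_01,\qquad a_{i,j+1}a^*_{i,j+1}-a^*_{i,j}a_{i,j}=\lambda_{[i,j]}1,
\]
where $V_{[i,0]}=V_0$ and $V_{[i,d_i]}=0$.
Let $\Rep(\beta)$ be the variety of representations on the spaces $K^{\beta_v}$.
We quote the following from \cite[Theorems 1.2 and 5.6]{CBmm}.

\begin{theorem}[Crawley-Boevey]
\label{t:quoted}
The dimension vectors of the simple representations of $\Pi^\lambda$ are the elements of $\Sigma_\lambda$.
If $\beta\in\Sigma_\lambda$, then $\Rep(\beta)$ is irreducible of dimension $\sum_v\beta_v^2-1+2p(\beta)$, and
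$(\gamma,\beta-\gamma)\le-2$ whenever $\gamma$ and $\beta-\gamma$ are nonempty sums of elements of $R_\lambda^+$.
\end{theorem}

For any representation, the matrices $A_i=a_{i,1}a_{i,1}^*+c_i^{-1}\xi_{i,1}1$ satisfy (\ref{e:sum}), so
(\ref{e:lagrange}) defines a matrix polynomial of degree at most $m$.
By \cite[\S3]{CB}, in a simple representation of dimension vector $\beta$ with $\beta_0>0$ the $a_{i,j}$ are injective,
the $a^*_{i,j}$ are surjective, and $a_{i,1}\cdots a_{i,j}$ has the same image as $\prod_{\ell\le j}(A(z_i)-\xi_{i,\ell}1)$.
Moreover the isomorphism classes of such representations correspond bijectively to the conjugacy classes of irreducible
solutions, for the classes with rank vector $\beta$ in place of $\alpha$.

Let $N(\beta)$ be the affine quotient of $\Rep(\beta)$ by $\prod_v\GL_{\beta_v}(K)$. Its points are the isomorphism classes
of semisimple representations \cite{King}. The simple ones form an open subset $N^s(\beta)$, over which the fibres
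of the quotient map are orbits of dimension $\sum_v\beta_v^2-1$. Thus for $\beta\in\Sigma_\lambda$ the variety $N(\beta)$ is
irreducible of dimension $2p(\beta)$. The characteristic polynomial of $A(z)$ defines a morphism $h$ on $N(\beta)$,
which takes direct sums to products. We write $N^s(\beta,P)$ for $N^s(\beta)\cap h^{-1}(P)$.
The variety in Theorem \ref{t:sum} is $N^s(\alpha,P)$.

\begin{lemma}
\label{l:onto}
If $D(P,\beta)$ is a prime divisor, then $\beta\in\Sigma_\lambda$. For every $\beta\in\N^I$ we have $h(N(\beta))=B(\beta)$.
\end{lemma}

\begin{proof}
We claim that $N^s(\beta,P)$ is nonempty if $\Theta=D(P,\beta)$ is prime. If $\Theta=\Theta_{i,j}$ is vertical, then
$\lambda_{[i,j]}=0$, and there is a one-dimensional representation at $[i,j]$. Otherwise $\Theta$ has nonnegative intersection with
all exceptional curves. Thus $\mu_{i,j}(\beta)\ge0$, and $\mu_{i,j}(\beta)\ge\mu_{i,j+1}(\beta)$ when $\xi_{i,j}=\xi_{i,j+1}$,
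so $\beta$ is the rank vector of a tuple of conjugacy classes. Also $P$ is irreducible and $\Theta$ is trivially 2-connected,
so the claim follows from Section \ref{s:squarefree}.
This gives the first assertion. Decomposing an effective divisor into primes and taking direct sums, it also gives
$B(\beta)\subseteq h(N(\beta))$.

For the reverse inclusion it suffices to consider simple representations. If $\beta_0>0$ we use Lemma \ref{l:up}.
If $\beta_0=0$, then $\beta\in R_\lambda^+$ is of the form $\epsilon_{[i,j]}+\dots+\epsilon_{[i,\ell]}$ with
$\xi_{i,j}=\xi_{i,\ell+1}$. As equal eigenvalues are consecutive, $D(1,\beta)$ is a sum of vertical curves.
\end{proof}

The next lemma rests on the isotropy of the global nilpotent cone, due to Laumon \cite{Laumon}.
We adapt Ginzburg's argument \cite{Ginzburg}, in a form which works in any characteristic.

\begin{lemma}
\label{l:bound}
If $\beta\in\Sigma_\lambda$, then $\dim N^s(\beta,P)\le p(\beta)$ for all $P$.
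\end{lemma}

\begin{proof}
If $\beta_0=0$ then $p(\beta)=0$ and $N(\beta)$ is a point, so suppose that $r=\beta_0>0$.
Let $\Fl$ be the variety of $k$-tuples of flags $K^r=V_{i,0}\supseteq\dots\supseteq V_{i,d_i}=0$ with
$\dim V_{i,j}=\beta_{[i,j]}$. Then
\[
\dim\Fl=\tfrac12\Bigl(kr^2-\sum_{i,j}\mu_{i,j}(\beta)^2\Bigr)=r^2-1+p(\beta).
\]
Let $W$ be the variety whose points consist of an element of $\Fl$, a scalar $t$, and matrices $A_i$ with sum zero, such that
\[
(c_iA_i-t\xi_{i,j}1)V_{i,j-1}\subseteq V_{i,j},\qquad \det(y1-A(z))=y^r+tf_1y^{r-1}+\dots+t^rf_r,
\]
where the $f_s$ are the coefficients of $P$. Let $W_t$ be the fibre over $t$.
The simple representations in $\Rep(\beta)$ with characteristic polynomial $P$ map to $W_1$, and the nonempty fibres are
orbits of $\prod_{v\neq0}\GL_{\beta_v}(K)$. Thus $\dim N^s(\beta,P)\le\dim W_1-(r^2-1)$.

The multiplicative group acts on $W$ by scaling $t$ and the $A_i$. Each irreducible component of $W$ is closed and stable
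under this action, so meets $W_0$, and hence $\dim W\le\dim W_0+1$. Since $W\setminus W_0\cong W_1\times K^*$, we get
$\dim W_1\le\dim W_0$. It therefore suffices to prove that $\dim W_0\le\dim\Fl$.

Now $W_0$ is a subvariety of $T^*\Fl$. We show that the Liouville form $\theta$ vanishes on any irreducible component.
Then so does the symplectic form $d\theta$, so the tangent spaces at general points are isotropic, and the bound follows.
We work at the generic point of the component, with function field $K'$. Let $\partial$ be a $K$-derivation of $K'$. Then
\[
\theta(\partial)=\sum_i\tr\bigl(A_i\,\partial(g_i)\,g_i^{-1}\bigr),
\]
where $g_i\in\GL_r(K')$ is any matrix such that each $V_{i,j}$ is spanned by some of its columns.
Extend $\partial$ to $K'(z)$ by $\partial z=0$. The matrix $\Psi=\sum_iA_i/(z-z_i)$ is nilpotent, so there is
$g\in\GL_r(K'(z))$ with $g^{-1}\Psi g$ strictly upper triangular. The rational function
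\[
\eta=\tr\bigl(\Psi\,\partial(g)\,g^{-1}\bigr)
\]
does not change if $g$ is multiplied on the right by an invertible upper triangular matrix.

Since $K'[z^{-1}]$ is a principal ideal domain, we can arrange in this way that $g\in\GL_r(K'[z^{-1}])$. As $\sum A_i=0$,
this shows that $\eta$ vanishes to order at least two at infinity.
We can arrange instead that $g\in\GL_r(K'[z])$. This shows that $\eta$ has at most simple poles, at the $z_i$, with residues
$\tr(A_i\,\partial(g(z_i))\,g(z_i)^{-1})$. Any two flags admit a common adapted basis, so for a given $i$, after multiplying $g$
by an upper triangular matrix over $K'$, we can take $g_i=g(z_i)$.
Thus $\theta(\partial)$ is the sum of the residues of $\eta$, which is zero.
\end{proof}

\begin{lemma}
\label{l:base}
If $D=D(P,\beta)$ is nonzero, effective and 2-connected, then $\dim B(\beta)=p(\beta)$.
\end{lemma}

\begin{proof}
We have $H^0(\OO_D)=K$ by Ramanujam's lemma \cite{Ram}. (Otherwise some endomorphism of $\OO_D$ has image $\OO_{D'}$ with
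$0<D'<D$. This has finite colength in $\OO_{D'}(D'-D)$, which forces $D'\cdot(D-D')\le0$.)
Since $\omega_X$ is trivial on $X^\circ$, the dualizing sheaf of $D$ is $\OO_D(D)$. As $H^1(\OO_X)=0$, we obtain
\[
\dim|D|=h^0(\OO_D(D))=h^1(\OO_D)=1+\tfrac12D^2=p(\beta).
\]
Finally, $B(\beta)$ is the nonempty open subset of $|D|$ where the coefficient of $y^{\beta_0}$ is nonzero.
\end{proof}

\section{Proof of Theorems \ref{t:sum} and \ref{t:general}}
\label{s:proof}
We begin with Theorem \ref{t:sum}. The conditions $\alpha\in\Sigma_\lambda$ and $P\in B(\alpha)$ are necessary, by
Theorem \ref{t:quoted} and Lemma \ref{l:up}.

Suppose that $\alpha\in\Sigma_\lambda$. By Lemmas \ref{l:divisors} and \ref{l:onto}, any $\beta$ with $B(\beta)$ nonempty is a sum of
elements of $\Sigma_\lambda$. So Theorem \ref{t:quoted} shows that $D(P,\alpha)$ is 2-connected for every $P\in B(\alpha)$.
By Lemmas \ref{l:onto} and \ref{l:base},
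\[
h:N(\alpha)\to B(\alpha)
\]
is a surjection from an irreducible variety of dimension $2p(\alpha)$ to an affine space of dimension $p(\alpha)$.
Every fibre $h^{-1}(P)$ is therefore nonempty, and all its components have dimension at least $p(\alpha)$.

The non-simple points of this fibre are covered by the images of the direct sum maps
\[
\prod_{t=1}^s N^s(\beta^{(t)},P_t)\to N(\alpha),
\]
where $s\ge2$, the $\beta^{(t)}\in\Sigma_\lambda$ have sum $\alpha$, and the $P_t$ have product $P$.
There are finitely many such maps, and by Lemma \ref{l:bound} each image has dimension at most
$\sum_tp(\beta^{(t)})<p(\alpha)$. Hence $N^s(\alpha,P)$ is dense in $h^{-1}(P)$. In particular it is nonempty, and by
Lemma \ref{l:bound} again it has pure dimension $p(\alpha)$.

Similarly, the $P\in B(\alpha)$ for which $D(P,\alpha)$ is not prime are covered by the images of the multiplication maps
\begin{equation}
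\label{e:mult}
\prod_{t=1}^sB(\beta^{(t)})\to B(\alpha),\qquad s\ge2,\quad \beta^{(t)}\in\Sigma_\lambda,\quad\sum_t\beta^{(t)}=\alpha .
\end{equation}
The source has dimension $\sum_tp(\beta^{(t)})<p(\alpha)$. So for general $P$ the divisor is prime, and $P$ is irreducible.
This proves Theorem \ref{t:sum}.

Next we prove Theorem \ref{t:general} for $k=m+2$. In view of the above, we need only show that if $D=D(P,\alpha)$ is
effective and 2-connected, then $\alpha\in\Sigma_\lambda$. Suppose not. By Lemma \ref{l:onto} no element of $B(\alpha)$
gives a prime divisor, so the images of the maps (\ref{e:mult}) cover $B(\alpha)$.
These images are closed. Indeed multiplication of polynomials of the form (\ref{e:shape}) is a finite morphism, as it is
homogeneous when the coefficients of $f_s$ have weight $s$, and only the origin maps to the origin.
Thus one of the maps is onto, and Lemma \ref{l:base} gives $p(\alpha)\le\sum_tp(\beta^{(t)})$.
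Since $P$ is in its image, we can write $D=\sum_tD_t$ with $D_t=D(P_t,\beta^{(t)})$ effective. But then
\[
p(\alpha)-\sum_tp(\beta^{(t)})=1-s+\frac12\sum_tD_t\cdot(D-D_t)\ge1,
\]
a contradiction.

Finally we treat $k<m+2$, by descending induction on $k$. We may assume that $D=D(P,\alpha)$ is effective, and,
by Section \ref{s:squarefree}, that $n\ge2$. Choose a new point $z_{k+1}$, and let $\xi_{k+1,1},\dots,\xi_{k+1,n}$ be the
roots of $P(z_{k+1},y)$, listed with multiplicity and with equal ones consecutive. Let $\tau:\widetilde X\to X$ be the corresponding blow-up,
and write $E_j$ for $E_{k+1,j}$. A class $C_{k+1}$ with this characteristic polynomial leads to a divisor
$\widetilde D=\tau^*D-\sum\mu_jE_j$, with all $\mu_j\ge0$.
In a decomposition $\widetilde D=\widetilde D'+\widetilde D''$ into effective divisors we have
$\widetilde D'=\tau^*D'-\sum\mu_j'E_j$ and $\widetilde D''=\tau^*D''-\sum\mu_j''E_j$, where $D',D''$ are effective with sum $D$, and
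\begin{equation}
\label{e:tilde}
\widetilde D'\cdot\widetilde D''=D'\cdot D''-\sum_j\mu_j'\mu_j'' .
\end{equation}

Suppose that $D$ is 2-connected. Let $C_{k+1}$ be the class of the companion matrix, so that all $\mu_j=1$.
Clearly $v_{k+1,j}(P)\ge t_{k+1,j}$, so $\widetilde D$ is effective. Since $\mu'_j+\mu_j''=1$, we have $\mu_j'\mu_j''\le0$,
so (\ref{e:tilde}) is at least $2$ if $D'$ and $D''$ are nonzero. If, say, $D'=0$ but $\widetilde D'\neq0$, then
$\sum\mu_j'=0$, and (\ref{e:tilde}) is equal to $\sum(\mu_j')^2\ge2$. Thus $\widetilde D$ is 2-connected, and the induction
provides an irreducible solution.

Conversely, given an irreducible solution, let $C_{k+1}$ be the class of $A(z_{k+1})$. By induction $\widetilde D$ is
effective and 2-connected. Let $D=D'+D''$ with $D',D''$ effective and nonzero. Their strict transforms are
$\tau^*D'-\sum\nu_j'E_j$ and $\tau^*D''-\sum\nu''_jE_j$, with $\nu'_j,\nu_j''\ge0$, and $\widetilde D$ is the sum of these and an
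effective vertical divisor $\sum_jw_j(E_j-E_{j+1})$. With $w_0=w_n=0$, we have
\[
\nu_j'+\nu_j''+w_{j-1}-w_j=\mu_j\ge0 .
\]
So we can successively write $w_j=w_j'+w_j''$, with integers $0\le w'_j\le\nu_j'+w'_{j-1}$ and $0\le w''_j\le\nu_j''+w''_{j-1}$.
Dividing the vertical divisor between the two strict transforms in this way, we obtain a decomposition of $\widetilde D$ with
all $\mu'_j,\mu_j''\ge0$. Now (\ref{e:tilde}) gives $D'\cdot D''\ge2$. This completes the proof of Theorem \ref{t:general}.

\section{The nilpotent case}
\label{s:nilpotent}
Let $k=m+2$, let the $C_i$ be nilpotent, and take all $\xi_{i,j}=0$. Then $y^n$ satisfies (\ref{e:local}).
So if (\ref{e:sum}) has an irreducible solution in these classes, Theorem \ref{t:sum} provides a $p(\alpha)$-dimensional family of
irreducible solutions for which $\sum_iA_i/(z-z_i)$ is nilpotent for all $z$.
When $k=3$ this means that the $A_i$ span a space of nilpotent matrices.

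For instance, it is shown in \cite[\S5]{CB} that there is an irreducible solution for $n=12$ and Jordan blocks of sizes
$(3,3,3,3)$, $(3,3,3,3)$ and $(4,4,2,2)$. Here $(\alpha,\alpha)=48+48+40-144=-8$, so $p(\alpha)=5$.
Writing $q=(z-z_1)(z-z_2)(z-z_3)$, one finds that $B(\alpha)$ consists of the polynomials
\[
y^{12}+b_1qy^9+b_2q^2y^6+b_3q^3y^3+b_4q^4+b_5(z-z_1)(z-z_2)q^2y^4
\]
with $b_1,\dots,b_5\in K$. Each of them comes from a five-dimensional family of irreducible solutions.

\section{The overdetermined case}
\label{s:over}
If $P$ has nonzero discriminant with respect to $y$, it determines the conjugacy class of $A(z)$ for all but finitely many $z$.
Since $k$ is then unrestricted in Theorem \ref{t:general}, we can take the $z_i$ to include all the remaining values.
Thus the theorem decides which classes an irreducible $A(z)$ can have at all points $z\in K$ simultaneously.

As an example, let $m=1$ and let $\Gamma_P$ be a union of $n$ lines, no two of them parallel.
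At each point $x=(z_i,\xi)$ where $e\ge2$ of the lines meet, prescribe the class of the nilpotent $e\times e$ matrix $N_x$ by which
$A(z_i)-\xi1$ acts on the generalized eigenspace. All the valuations $v_{i,j}$ at $x$ take the value $e$ on $P$, so the
exceptional curves over $x$ occur in $D(P,\alpha)$ with multiplicities the ranks of $N_x,N_x^2,\dots$
The lines meet only the first of these curves, and do so at distinct points. As the nonzero ranks are strictly decreasing, the rest of the chain
contributes no bridge. Now form the bipartite graph whose vertices are the lines and the points $x$ with $N_x\neq0$, joining $x$ to each line through it
by $\operatorname{rank}N_x$ edges. There is an irreducible pencil with these data if and only if this graph is connected
and has no bridge. When there are only double points, this agrees with the description in \cite{Iz}.

We end with the counterexample promised in the introduction. Let $n=3$ and $m=4$, and put
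\[
A(z)=u(z)u(z)^T,\qquad u(z)=(1,z,z^2)^T .
\]
A nonzero invariant subspace contains $u(z)$ for almost all $z$, so $A(z)$ is irreducible.
Its characteristic polynomial is $P=y^2(y-q)$, where $q=1+z^2+z^4$.
Choose the $z_i$ with $q(z_i)\neq0$, let $C_i$ be the class of $A(z_i)$, and take $\xi_{i,1}=0$ and $\xi_{i,2}=q(z_i)$.
For $\beta=\epsilon_0$ and $\gamma=\alpha-\epsilon_0$ we have $y\in B(\beta)$, $y(y-q)\in B(\gamma)$ and
\[
(\beta,\gamma)=k-8 .
\]
Thus the condition in Theorem \ref{t:general} fails for every $k\ge7=m+3$, although there is an irreducible solution.

\end{document}
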